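\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\ID}{\gamma^{\rm ID}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sm}{\setminus}

\title{Identifying codes in all graphs of bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{identifying code} of a graph is a set of vertices that meets the closed neighborhoods in nonempty and pairwise distinct sets. Foucaud, Klasing, Kosowski and Raspaud conjectured that, for some absolute constant $c$, every connected closed-twin-free graph of order $n$ and maximum degree $\Delta\ge2$ has an identifying code of size at most $\left(\frac{\Delta-1}{\Delta}\right)n+c$. Chakraborty, Foucaud, Henning and Lehtil\"a proved this for triangle-free graphs, while the best general bound was $n-n/\Theta(\Delta^3)$. We prove the conjecture for all graphs, with the optimal constant $c=3/2$. For $\Delta\ge3$ we obtain the bound $n-\lfloor n/\Delta\rfloor$, which is attained by arbitrarily large graphs for every $\Delta$. The proof is a self-contained induction on partially constructed codes.
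\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. A set $C\subseteq V(G)$ is an \emph{identifying code} of $G$ if the sets $N[v]\cap C$, $v\in V(G)$, are nonempty and pairwise distinct. Such codes were introduced in~\cite{KCL} to locate faulty processors in a network. A graph has one exactly when no two vertices have the same closed neighborhood. It is then called \emph{identifiable}, and the minimum size of an identifying code is its \emph{identification number} $\ID(G)$.

A connected graph of order $n$ may need $n-1$ code vertices, but only if its maximum degree is at least $n-2$~\cite{FGKNPV}. The following conjecture predicts how many vertices can be omitted when the degrees are smaller.

\begin{conjecture}[\cite{FKKR}]\label{conj}
There is a constant $c$ such that every connected identifiable graph $G$ of order $n$ and maximum degree $\Delta\ge2$ satisfies
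\[
\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n+c.
\]
\end{conjecture}

A stronger form, stated in~\cite{FGKNPV}, asks for $\ID(G)\le\lceil n-n/\Delta\rceil$ when $\Delta\ge3$. For each $\Delta\ge3$ there are arbitrarily large connected graphs with $\ID(G)=n-n/\Delta$, for instance Sierpi\'nski graphs~\cite{FP,Sier}.

For general graphs, the bound $n-n/\Theta(\Delta^5)$ of~\cite{FGKNPV} was improved by Foucaud and Perarnau~\cite{FP} to $n-\frac{n}{103\Delta(\Delta+1)^2}$, and to $n-\frac{n}{103\Delta}$ for regular graphs. We know of no better general bound. The conjecture itself has been verified in special classes, among them line graphs of graphs of average degree at least~$5$~\cite{line} and trees~\cite{trees}.

The closest earlier result is that of Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL}. They proved that a connected triangle-free graph of maximum degree $\Delta\ge3$ satisfies $\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n$, except for stars and finitely many subcubic trees, which need an additional $1/\Delta$. They deduced the bound $\left(\frac{\Delta-1}{\Delta}\right)n+4t+\frac1\Delta$ for graphs that become triangle-free when $t$ edges are deleted, and they singled out cubic graphs as an open case.

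Our main result needs no assumption on triangles and proves both forms of the conjecture.

\begin{theorem}\label{thm:main}
If $G$ is a connected identifiable graph of order $n$, maximum degree $\Delta\ge3$ and minimum degree $\delta$, then
\[
\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n+\frac{\min\{\delta,\Delta-1\}}{\Delta}.
\]
In particular, $\ID(G)\le n-\lfloor n/\Delta\rfloor$.
\end{theorem}

The proof builds a code gradually and compares the number of distinct code neighborhoods with the number of code vertices. Suppose that a new code vertex dominates new vertices and also splits a class of previously dominated ones. Then the difference between the two numbers grows by one, while at most $\Delta$ new vertices are dominated. The difficulty is that no such vertex need exist. We overcome it by an induction that records which classes are certain to be split as soon as they receive a new code neighbor.

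\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} recalls the known results that we use and sets up the induction. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}. Section~\ref{sec:conclu} discusses what remains open.

\section{Preliminaries and known results}\label{sec:prelim}

Fix an identifiable graph $G$ of maximum degree $\Delta\ge3$. A vertex set $X$ is identified with the subgraph it induces. We write $N_X(v)=N(v)\cap X$, $N_X[v]=N[v]\cap X$, $\deg_X(v)=|N_X(v)|$, $X+v=X\cup\{v\}$ and $X-v=X\sm\{v\}$. Distinct vertices $u,v\in X$ are \emph{twins in $X$} if $N_X[u]=N_X[v]$, and $X$ is \emph{twin-free} if it has no twins. Deleting one of two twins neither disconnects a component nor creates new twins.

The \emph{trace} of $v$ on a set $C$ is $N[v]\cap C$. The set $C$ \emph{dominates} $v$ if this trace is nonempty, and \emph{separates} two vertices if their traces differ. It \emph{identifies} $X$ if the vertices of $X$ have nonempty and distinct traces on it. Let $p(X,C)$ be the number of distinct traces of vertices of $X$ on $C$, and let $t(X,C)$ be the number of nonempty ones. Both numbers are nondecreasing in $C$.

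\subsection{Completing a partial code}

The next lemma is the standard argument for Bondy's theorem~\cite{Bondy}; see also the treatment of $(X,Y)$-identifying codes in~\cite{CFHL}. The excess of the number of classes over the number of chosen sets has also been used for test covers~\cite{CGJSY}.

\begin{lemma}\label{lem:bondy}
If $Y$ identifies $X$, then every $C\subseteq Y$ extends to a subset of $Y$ that identifies $X$, without decreasing $t(X,C)-|C|$.
\end{lemma}

\begin{proof}
While $C$ does not identify $X$, add a vertex of $Y$ that dominates an undominated vertex of $X$ or, if there is none, separates two vertices of $X$ with equal traces. Each addition increases $t(X,C)$.
\end{proof}

For $C\subseteq X$ and $x\notin X$, define the \emph{deficits}
\[
d(X,C)=|X|-\Delta\bigl(t(X,C)-|C|\bigr),\qquad
d_x(X,C)=|X|-\Delta\bigl(t(X,C+x)-|C|\bigr),
\]
and let $d(X)=\min_{C\subseteq X}d(X,C)$. Thus $d_x$ allows $x$ to be used free of charge. All these deficits are congruent to $|X|$ modulo $\Delta$, so \emph{if one of them is smaller than another, then it is smaller by at least $\Delta$}. We call this observation \emph{rounding}. By Lemma~\ref{lem:bondy}, if $G$ has order $n$, then
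\begin{equation}\label{eq:ID}
\ID(G)=\left(\frac{\Delta-1}{\Delta}\right)n+\frac{d(V(G))}{\Delta}.
\end{equation}

\subsection{Paths and cycles}

The following consequence of the known exact values is needed only for maximum degree~$2$.

\begin{theorem}[\cite{BCHL,GMS}]\label{thm:cycles}
Every identifiable path or cycle of order $n$ has identification number at most $\frac n2+\frac32$. Equality holds for odd cycles of order $n\ge7$.
\end{theorem}

\subsection{Frames and moves}

\begin{definition}
A \emph{configuration} is a triple $F=(U,K,\cL)$, where $U$, $K$ and the members of $\cL$, called \emph{cells}, are pairwise disjoint vertex sets such that
\begin{itemize}
\item every vertex of $K$ has at most $\Delta-1$ neighbors in $U$;
\item every cell has between $1$ and $\Delta-1$ vertices, all adjacent to a common vertex outside $U$.
\end{itemize}
Write $P=K\cup\bigcup_{L\in\cL}L$. The configuration is a \emph{frame} if every component of $U$ has a neighbor in $P$ and any two twins in $U$ are separated by $P$. For $C\subseteq U\cup P$, put
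\[
d(F,C)=|U|+\sum_{L\in\cL}|L|-\Delta\Bigl(t(U,C)+t(K,C\cap U)+\sum_{L\in\cL}p(L,C)-|C|\Bigr),
\]
and let $d(F)$ be the minimum of $d(F,C)$ over all such $C$.
\end{definition}

One should think of $U$ as the set of vertices not yet dominated, and of a cell as a class of dominated vertices not yet accounted for. The vertices of $K$ are accounted for. Each of them shares its present trace with a vertex that has no neighbor in $U$, so dominating it from $U$ creates a new class. Note that $d((X,\emptyset,\emptyset),C)=d(X,C)$. Empty cells, and empty parts below, are always discarded.

A \emph{move} in $F$ consists of a set $A\subseteq U\cup P$ for which $D=N[A]\cap U$ is nonempty, together with a partition of $D$ into \emph{parts} such that $A$ separates any two vertices in different parts. Let $U'=U\sm D$. Each part is declared to be of one of two kinds.
\begin{itemize}
\item An \emph{anchored} part must contain a vertex with no neighbor in $U'$. Any vertex of $A$ will do, and so will a twin in $U$ of a vertex of $A\cap U$.
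\item A \emph{loose} part must be a proper subset of $N(a)$ for some $a\in A$.
\end{itemize}
The move may also \emph{release} a subset $Q$ of one cell $L$, provided that $Q$ contains a vertex with no neighbor in $U'$ and that $A$ separates every vertex of $Q$ from every vertex of $L\sm Q$. Then $Q$ is removed from $L$ and counts as one more anchored part.

The \emph{result} of the move is $F'=(U',K',\cL')$, obtained by adding the vertices of the anchored parts to $K$ and making the loose parts new cells. Suppose that there are $q$ anchored parts, of total size $m$. The \emph{cost} of the move is
\[
c=m+\Delta(|A|-q-\varepsilon),
\]
where $\varepsilon=1$ if some vertex of $K$ has a neighbor in $A\cap U$ but none in $U'$, and $\varepsilon=0$ otherwise. A move in $(H,\emptyset,\emptyset)$ is called a \emph{start} in $H$.

\begin{lemma}\label{lem:move}
The result $F'$ of a move is a configuration with $U'\cup P'=U\cup P$, and
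\[
d(F,A\cup C')\le d(F',C')+c\qquad\text{for all } C'\subseteq U'\cup P'.
\]
If $F$ is a frame, or if the move is a start in a connected twin-free set, then $F'$ is a frame.
\end{lemma}

\begin{proof}
The set $A$ is disjoint from $U'$ and dominates $D$. Hence a vertex of $D$ has at most $\Delta-1$ neighbors in $U'$, and $F'$ is a configuration. A component of $U'$ either is a component of $U$ or has a neighbor in $D$. Twins in $U'$ that are separated by $U\cup P$ are separated by $P'$. This proves the last assertion.

Let $C=A\cup C'$. The set $A$ separates the parts of $D$ from each other and from $U'$, so
\[
t(U,C)\ge t(U',C')+\sum_{X}p(X,C'),
\]
where $X$ ranges over the parts of $D$. If $Q$ is released from $L$, then $p(L,C)\ge p(L\sm Q,C')+p(Q,C')$. Each anchored part $X$ has a vertex with empty trace on $U'$, so $p(X,C')\ge1+t(X,C'\cap U')$. Similarly, $t(K,C\cap U)\ge\varepsilon+t(K,C'\cap U')$. Since $t$ is subadditive in its first argument, the bracket in $d(F,C)$ exceeds the bracket in $d(F',C')$ by at least $q+\varepsilon-|A|$. Finally, the quantity $|U|+\sum_{L}|L|$ decreases by exactly $m$.
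\end{proof}

\section{Proof of the main result}\label{sec:main}

Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:frame}
Every frame $F$ satisfies $d(F)\le0$.
\end{proposition}

We prove it by induction on $(|U|,|\cL|)$ in lexicographic order, and say that a frame \emph{precedes} another if its pair is smaller. Call a vertex set $H$ \emph{settled} if Proposition~\ref{prop:frame} holds for all frames with $|U|<|H|$. Subsets of settled sets are settled, and once the proposition is proved every set is settled. Lemma~\ref{lem:move} gives the following fact, which we use repeatedly.
\begin{equation}\label{eq:start}
\parbox{0.85\linewidth}{If $H$ is connected, twin-free and settled, and $A$ is a start in $H$ of cost $c$, then $d(H,C)\le c$ for some $C$ with $A\subseteq C\subseteq H$. In particular, $d(H)\le c$.}
\end{equation}

\subsection{Branches}

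A \emph{branch at $x$} is a connected set $H$ with $x\notin H$ and $1\le\deg_H(x)\le\Delta-1$, in which any two twins are separated by $x$. Its twins therefore form disjoint pairs. The branch is \emph{heavy} if $d(H)>0$.

\begin{lemma}\label{lem:basic}
Let $H$ be connected, twin-free and settled, and let $y\in H$.
\begin{enumerate}
\item[(a)] Some $C\subseteq H$ contains $y$, identifies $H$, and has $d(H,C)\le\deg_H(y)+1$.
\end{enumerate}
If moreover $H$ is a branch at a neighbor $x$ of $y$, then the following hold.
\begin{enumerate}
\item[(b)] Some $C\subseteq H$ has $d_x(H,C)\le0$ and is such that $C+x$ dominates $H$.
\item[(c)] Some $C\subseteq H$ contains $y$, dominates $H$, and has $d_x(H,C)\le\deg_H(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The start $\{y\}$, with the single anchored part $N_H[y]$, has cost $\deg_H(y)+1$. Apply \eqref{eq:start} and Lemma~\ref{lem:bondy}.

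(b) The triple $F=(H\sm N(x),\emptyset,\{N_H(x)\})$ is a frame, so $d(F,C)\le0$ for some $C$. Clearly $d_x(H,C)\le d(F,C)$. Adding to $C$ a vertex of $H$ not dominated by $C+x$ does not increase $d_x(H,C)$.

(c) Let $U=H\sm N[y]$, $K=N_H[y]\cap N(x)$ and $L=N_H(y)\sm N(x)$. Then $F=(U,K,\{L\})$ is a frame. Take $C'$ with $d(F,C')\le0$ and put $C=C'+y$. Let $\tau$ be the number of distinct traces on $C+x$ of those vertices of $H$ that are dominated by $C$. The set $\{x,y\}$ separates $K$, $L$ and $U$ from each other, and $y\in K$ has no neighbor in $U$. Hence
\[
\tau\ge1+t(K,C'\cap U)+p(L,C')+t(U,C'),
\]
and so $|H|-\Delta(\tau-|C|)\le|K|\le\deg_H(x)$. Adding to $C$ a vertex of $H$ that it does not dominate increases $\tau$. We may thus assume that $C$ dominates $H$, and then $\tau=t(H,C+x)$.
\end{proof}

The next lemma shows that a cell is cheap unless a heavy branch is attached to it.

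\begin{lemma}\label{lem:clean}
Let $F=(U,K,\cL)$ be a frame such that Proposition~\ref{prop:frame} holds for all preceding frames, and let $x\in L\in\cL$. Suppose that every component of $U$ that is a heavy branch at $x$ has a neighbor in $P\sm L$. Then $d(F)\le|L|+1-\Delta$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Suppose first that two twins in $U$ are separated by some $w\in L$ but not by $x$. One of these twins, say $y$, separates $w$ from $x$. Make the move $\{w,y\}$ with the anchored parts $N_U[y]\cap N(w)$ and $N_U[y]\sm N(w)$, each containing one of the twins, and the loose part $N_U(w)\sm N[y]$. Release the set $Q$ of vertices of $L$ that $y$ does not separate from $w$. One of the twins has the neighbor $w\notin U$, so $|N_U[y]|\le\Delta$ and the cost is at most $|Q|$. A component of $U'$ with no neighbor in $P'\sm(L\sm Q)$ is a component of $U$ with no neighbor in $P\sm L$. The hypothesis therefore holds for $F'$ and $x\in L\sm Q$, and
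\[
d(F)\le|Q|+d(F')\le|Q|+|L\sm Q|+1-\Delta.
\]

We may now assume that any twins in $U$ separated by $L$ are separated by $x$. Let $U_1$ be the union of the components of $U$ with a neighbor in $P\sm L$. Let $U_2$ be the union of the other components adjacent to $x$, and let $U_3=U\sm(U_1\cup U_2)$. We treat these sets separately.

Put $Y=U_1\cup(P\sm L)$. Two vertices of $U_1$ with the same trace on $Y$ are twins in $U$ separated by $L$, and hence by $x$. Such vertices thus form $j\ge0$ disjoint pairs. Delete one vertex of each pair to obtain $U_1'$. Then $F_1=(U_1',K,\cL\sm\{L\})$ is a frame preceding $F$. Take $C_1\subseteq Y$ with $d(F_1,C_1)\le0$. By Lemma~\ref{lem:bondy}, we may assume that $C_1$ identifies $U_1'$. Then $C_1$ dominates $U_1$ and $t(U_1,C_1+x)=|U_1'|+j$.

Each component of $U_2$ is a branch at $x$ that is not heavy. Choose in each a set of nonpositive deficit, which we may assume to be dominating. Their union $C_2$ dominates $U_2$ and has $d(U_2,C_2)\le0$.

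The frame $F_3=(U_3,L,\emptyset)$ precedes $F$, so $d(F_3,C_3)\le0$ for some $C_3\subseteq U_3\cup L$. Since $x$ has no neighbor in $U_3$, we have $p(L,C_3)\ge1+t(L,C_3\cap U_3)$.

Let $C=C_1\cup C_2\cup C_3$, and add $x$ to $C$ if $j\ge2$. Within $U$, the sets $C_1$ and $C_2$ dominate exactly $U_1$ and $U_2$, respectively. The numbers of traces in $U_1$, $U_2$ and $U_3$ therefore add up, and
\[
d(F,C)\le j-\Delta\max\{0,j-1\}+|L|-\Delta\le|L|+1-\Delta.\qedhere
\]
\end{proof}

\subsection{Improving a start}

In the next two lemmas, all neighborhoods are taken in $H$.

\begin{lemma}\label{lem:ports}
Let $H$ be connected, twin-free and settled. Consider a start $A$ of cost $c$ whose parts are the classes of equal trace on $A$ and are all anchored. Let $U=H\sm N[A]$, let $v\in A$, and let $B$ be the part containing $v$. Call a vertex of $B$ a \emph{port} if it has a neighbor in $U$. In (a) and (b), let $w$ be a port for which $R=B\sm N[w]$ is nonempty.
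\begin{enumerate}
\item[(a)] If $w$ separates two twins in $U$, then $d(H)\le c-|R|$.
\item[(b)] Suppose that any two twins in $U$ are separated by $N[A]\sm R$. Let $W$ be the union of the components of $U$ with no neighbor in $N[A]\sm R$, and let $\rho=\Delta\lceil|W|/\Delta\rceil-|W|$. Then $d(H)\le c-\rho$. If $\rho<|R|$, then also $d(H)\le c+\deg_U(w)-\Delta$.
\item[(c)] If $d(H)\ge c$, then every port dominates $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $A\cap B$ dominates $B$, so $R\cap A=\emptyset$ and $R\subseteq N(v)-w$. For $z\in N_U(w)$, consider the set $A^+=A\cup\{w,z\}$. Split $B$ into
\[
B_1=B\cap N[w]\cap N(z),\qquad B_2=(B\cap N[w])\sm N(z),\qquad R,
\]
and split the newly dominated vertices into
\[
Z_1=N_U[z]\cap N(w),\qquad Z_2=N_U[z]\sm N(w),\qquad Z_3=N_U(w)\sm N[z].
\]
Keep the other parts unchanged. The parts $B_1$, $B_2$ and $Z_1$ contain $w$, $v$ and $z$, respectively, and we declare them anchored. The part $Z_3$ is loose.

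(a) Let $z$ be the twin adjacent to $w$. Then $Z_2$ contains the other twin, so we may declare it anchored. Declare $R$ loose. Compared with $A$, the start $A^+$ has two more vertices and three more anchored parts. Its cost is $c-|R|+|N_U[z]|-\Delta\le c-|R|$.

(b) Let $H^-=H\sm(R\cup W)$. In $H^-$, the start $A$ has cost $c-|R|$, and its result is a frame by the hypothesis and the definition of $W$. Hence $d(H^-,C^-)\le c-|R|$ for some $C^-\supseteq A$. The triple $F_1=(W,R,\emptyset)$ is a frame, so $d(F_1,C_1)\le0$ for some $C_1$. This deficit is congruent to $-\rho$ modulo $\Delta$, so it is at most $-\rho$. There is no edge between $W$ and $H^-$, and $v$ dominates $R$. Therefore
\[
t(H,C^-\cup C_1)\ge t(H^-,C^-)+t(R,C_1\cap W)+t(W,C_1),
\]
which gives $d(H)\le(c-|R|)+|R|-\rho=c-\rho$.

Now let $\rho<|R|$. Take any $z\in N_U(w)$ and use the start $A^+$ in $H^-$, with $Z_2$ loose. Its result is again a frame, and its cost is $c-|R|+|Z_1|$. Thus $d(H^-,C^+)\le c-|R|+\deg_U(w)$ for some $C^+\supseteq A^+$. The frame $F_2=(W,\emptyset,\{R\})$ has a set $C_2$ with $d(F_2,C_2)\le0$. This deficit is congruent to $|R|-\rho$, which lies strictly between $0$ and $\Delta$, so it is at most $|R|-\rho-\Delta$. Since $A+w$ separates $R$ from all other vertices of $H$, we have
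\[
t(H,C^+\cup C_2)\ge t(H^-,C^+)+p(R,C_2)+t(W,C_2).
\]
Hence $d(H)\le c+\deg_U(w)-\Delta$.

(c) Suppose that a port $w$ does not dominate $B$. No vertex of $R$ dominates $B$, so by (a) none of them separates two twins in $U$. Thus (b) applies. Its first bound forces $\rho=0$, and its second gives $d(H)<c$, a contradiction.
\end{proof}

We prove the following two lemmas together by induction on $|H|$. The proof of Lemma~\ref{lem:degree} for $H$ uses Lemma~\ref{lem:heavy} only for proper subsets of $H$. The proof of Lemma~\ref{lem:heavy} for $H$ uses Lemma~\ref{lem:degree} for subsets of $H$.

\begin{lemma}\label{lem:degree}
Let $H$ be connected, twin-free and settled. If $y\in H$ has $\deg_H(y)\le\Delta-1$, then $d(H)\le\max\{1,\deg_H(y)\}$.
\end{lemma}

\begin{lemma}\label{lem:heavy}
Let $H$ be a settled heavy branch at $x$. There is a set $C\subseteq H$ such that $C+x$ dominates $H$ and one of the following holds.
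\begin{enumerate}
\item[(i)] $d_x(H,C)\le\deg_H(x)-\Delta$.
\item[(ii)] $C$ dominates $H$ and contains a neighbor $y$ of $x$, and $d_x(H,C)\le\max\{2,\deg_H(y)\}-\Delta$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:heavy} will be applied as follows. Suppose that $H$ is a component of a set $U$ with $x\notin U$. Partition $H\cup N_U(x)$ by traces on $C+x$, and declare anchored the $t(H,C+x)$ classes that meet $H$. The set $M=N_U(x)\sm H$ either lies in one of these classes or is declared a loose part. We call all these classes the \emph{branch parts}. The anchored ones have total size $|H|+\mu$, where $\mu\le|M|$, and $\mu=0$ if $C$ dominates $H$. Together with $C$, they contribute $d_x(H,C)+\mu$ to the cost of a move, and
\begin{equation}\label{eq:branch}
d_x(H,C)+\mu\le
\begin{cases}
\deg_U(x)-\Delta&\text{in case (i)},\\
\max\{2,\deg_H(y)\}-\Delta&\text{in case (ii)}.
\end{cases}
\end{equation}

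\begin{proof}[Proof of Lemma~\ref{lem:degree}]
If $H=\{y\}$, then $d(H)=1$. Otherwise put $B=N[y]$ and $U=H\sm B$, and suppose for a contradiction that $d(H)\ge|B|\ge2$. By \eqref{eq:start}, no start has cost less than $|B|$. The start $\{y\}$ has cost $|B|$, so by Lemma~\ref{lem:ports}(c) every port of $B$ dominates $B$.

\begin{claim}\label{cl:A}
The set $B$ is a clique, and $N_U(w)$ is a clique for every port $w$.
\end{claim}

Suppose that $a,b\in B$ are nonadjacent. Then neither is a port. If $\{a,b\}$ dominates $B$, the start $\{a,b\}$ has three anchored trace classes, containing $a$, $b$ and $y$. Otherwise the start $\{a,b,y\}$ has four, as the additional class contains no port. In both cases the cost is $|B|-\Delta$, a contradiction.

Suppose that $z,z'\in N_U(w)$ are nonadjacent. The start $\{w,z,z'\}$ divides $N[w]$ into four trace classes, containing $w$, $z$, $z'$ and $y$. They are anchored, since $N[y]\subseteq N[w]$. The loose parts are $N(z)\sm N[w]$ and $N(z')\sm(N[w]\cup N[z])$. The cost is $|N[w]|-\Delta\le1$, a contradiction.

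\begin{claim}\label{cl:B}
Every $z\in U$ adjacent to $B$ has $|N_U[z]|=\Delta$ and exactly one neighbor in $B$. Every port has exactly one neighbor in $U$.
\end{claim}

Write $B_z=N_U[z]$. The start $\{y,z\}$ has the trace classes $B\sm N(z)$, $B\cap N(z)$ and $B_z$. All are anchored, the second by Claim~\ref{cl:A}. The cost is $|B|+|B_z|-\Delta$, so $|B_z|=\Delta$ and $z$ has just one neighbor in $B$. Moreover, by Lemma~\ref{lem:ports}(c), every vertex of $B_z$ with a neighbor in $U\sm B_z$ dominates $B_z$.

Suppose that a port $w$ has two neighbors $z,z'\in U$. Then $z'\in B_z$, so one of $B_z$ and $B_{z'}$ contains the other. Both have size $\Delta$, and hence $N[z]=B_z+w=N[z']$. This is impossible, as $H$ is twin-free.

\begin{claim}\label{cl:C}
We have $|B|=2$.
\end{claim}

Every vertex of $B-y$ is a port, since otherwise it is a twin of $y$. Suppose that $w,w'$ are distinct ports, with neighbors $z,z'\in U$. By Claim~\ref{cl:B}, $z\ne z'$. The start $\{w,w',z,z'\}$ has the five anchored parts $\{w\}$, $\{w'\}$, $\{z\}$, $\{z'\}$ and $B\sm\{w,w'\}$, and the loose parts $N_U(z)-z'$ and $N_U(z')\sm N[z]$. Its cost is $|B|+2-\Delta<|B|$, a contradiction.

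\medskip
Thus $B=\{y,w\}$ and $N(w)=\{y,z\}$, where $|B_z|=\Delta$. It remains to show that $d(H)\le1$.

Suppose that some $u\in B_z$ does not dominate $B_z$. The start $\{w,z,u\}$ has the anchored parts $\{y\}$, $\{w\}$, $\{z\}$ and $(B_z\cap N[u])-z$, and the loose parts $B_z\sm N[u]$ and $N(u)\sm B_z$. Its cost is at most $(\Delta+1)-\Delta=1$. Hence we may assume that $B_z$ is a clique.

Each vertex of $B_z$ now has at most one neighbor outside $B_z$. As $H$ is twin-free and $|B_z-z|\ge2$, some $u\in B_z-z$ has such a neighbor $x$. The vertex $x$ lies in $U$ and has no other neighbor in $B_z$. The start $\{w,z,u\}$, with the anchored parts $\{y\}$, $\{w\}$, $\{z\}$, $B_z-z$ and the loose part $\{x\}$, has cost $2$. Let $F'$ be its result. If no component of $U'$ is a heavy branch at $x$, then Lemma~\ref{lem:clean} gives $d(F')\le2-\Delta$, and so $d(H)\le4-\Delta\le1$.

Otherwise, let $H_1$ be such a component and let $C\subseteq H_1$ be given by Lemma~\ref{lem:heavy}. Use the start $\{w,z,u,x\}\cup C$ with the anchored parts $\{y\}$, $\{w\}$, $\{z\}$, $\{u\}$, $\{x\}$, the loose part $B_z\sm\{z,u\}$, and the branch parts of $H_1\cup N_{U'}(x)$. Both bounds in \eqref{eq:branch} are at most $-1$. The cost is therefore at most $5+\Delta(4-5)-1\le1$.
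\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Suppose first that $H$ is twin-free. If $d(H)\le\deg_H(x)$, take $C$ from Lemma~\ref{lem:basic}(b). Then $d_x(H,C)\le0<d(H)$, and rounding gives (i). If $d(H)>\deg_H(x)$, take any $y\in N_H(x)$ and take $C$ from Lemma~\ref{lem:basic}(c). Then $d_x(H,C)\le d(H)-\Delta$ by rounding, and Lemma~\ref{lem:degree} gives (ii).

Now suppose that $H$ has $j\ge1$ pairs of twins. Delete from each pair the vertex not adjacent to $x$. The remaining set $H'$ is connected and twin-free. Let $y\in H'$ belong to one of the pairs, so that $\deg_{H'}(y)+1\le\deg_H(y)\le\Delta-1$. By Lemma~\ref{lem:basic}(a), some $C\subseteq H'$ contains $y$, identifies $H'$ and has $d(H',C)\le\deg_H(y)$. It dominates $H$, and $t(H,C+x)=|H'|+j$. Hence
\[
d_x(H,C)\le\deg_H(y)-(\Delta-1)j.
\]
If $j\ge2$, this gives (ii). If $j=1$, then $d_x(H,C)\le0<d(H)$, so $d_x(H,C)\le d(H)-\Delta$ by rounding. By Lemma~\ref{lem:degree}, $d(H)\le d(H')+1\le\max\{2,\deg_H(y)\}$, and again (ii) holds.
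\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Let $F=(U,K,\cL)$ be a frame, and assume the proposition for all preceding frames. Then every subset of $U$ is settled. If $U=\emptyset$, then $d(F,\emptyset)=\sum_{L}(|L|-\Delta)\le0$. Assume that $U\ne\emptyset$. By Lemma~\ref{lem:move}, it suffices to find a move of nonpositive cost.

\smallskip
\noindent\emph{Case 1: $\cL=\emptyset$ and $U$ contains twins $y,y'$.}
Some $x\in K$ separates them; say that $x$ is adjacent to $y$. Make the move $\{x,y\}$ with the anchored parts $N_U[y]\cap N(x)$ and $N_U[y]\sm N(x)$, and the loose part $N_U(x)\sm N[y]$. The vertex $x$ shows that $\varepsilon=1$, so the cost is $|N_U[y]|-\Delta\le0$.

\smallskip
\noindent\emph{Case 2: $\cL=\emptyset$ and $U$ is twin-free.}
Let $x\in K$ have a neighbor in $U$, and let $H_1,\dots,H_k$ be the components of $U$ adjacent to $x$. They are branches at $x$. We make a move with $D=\bigcup_iH_i$, whose parts are the trace classes. All of them are anchored.

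If $k=1$, use the set $C$ of Lemma~\ref{lem:basic}(a) for some $y\in N_{H_1}(x)$. Then $\varepsilon=1$, and the cost is $d(H_1,C)-\Delta\le0$.

If $k\ge2$, choose $C_i\subseteq H_i$ by Lemma~\ref{lem:basic}(c), and put $S=\sum_id_x(H_i,C_i)$. Then $S\le\deg_U(x)\le\Delta-1$. If $S>0$, choose one $i$ with $d_x(H_i,C_i)>0$ and replace $C_i$ by the set of Lemma~\ref{lem:basic}(b). By rounding, this lowers $S$ by at least $\Delta$. In either case we now have $S\le0$. Use the set $\{x\}\cup\bigcup_iC_i$. At most one $C_i$ fails to dominate $H_i$, so vertices of different components have different traces and $q=\sum_it(H_i,C_i+x)$. At least one $C_i$ contains a neighbor of $x$, so $\varepsilon=1$. The cost is exactly $S$.

\smallskip
\noindent\emph{Case 3: $\cL\ne\emptyset$.}
Let $L\in\cL$, and let $a\notin U$ be adjacent to all vertices of $L$. We choose $x\in L$ such that
\begin{equation}\label{eq:choice}
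|N_L[x]\cap N(y)|\le\Delta-2\qquad\text{for all }y\in U.
\end{equation}
Any $x$ will do unless $|L|=\Delta-1$ and some $y\in U$ is adjacent to all of $L$. In that case, a vertex of $L$ that dominates $L$ has closed neighborhood $L\cup\{a,y\}$. Since $G$ is identifiable and $|L|\ge2$, some $x\in L$ does not dominate $L$, and it satisfies \eqref{eq:choice}.

If no component of $U$ is a heavy branch at $x$, then $d(F)\le|L|+1-\Delta\le0$ by Lemma~\ref{lem:clean}. Otherwise let $H$ be such a component, and take $C$ from Lemma~\ref{lem:heavy}. Make the move $C+x$ with the branch parts, and release a set $Q\subseteq L$ containing $x$, chosen as follows.

In case (i), let $Q=N_L[x]$. By \eqref{eq:branch}, the cost is at most $\deg_U(x)+\deg_L(x)+1-\Delta$. This is nonpositive, because $x$ also has the neighbor $a\notin U\cup L$.

In case (ii), let $Q=N_L[x]\cap N(y)$. The cost is at most $\max\{2,\deg_H(y)\}+|Q|-\Delta$. This is nonpositive, because $\deg_H(y)+|Q|\le\Delta$ and because of \eqref{eq:choice}.
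\end{proof}

Every vertex set is now settled, so all the lemmas above hold without that hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=V(G)$. By \eqref{eq:ID}, we must show that $d(V)\le\min\{\delta,\Delta-1\}$. The second assertion then follows, since $n-\ID(G)$ is an integer that is at least $(n-\Delta+1)/\Delta$. If $\delta<\Delta$, we are done by Lemma~\ref{lem:degree}. So let $G$ be $\Delta$-regular, and suppose that $d(V)\ge\Delta$.

Choose a vertex $v$ with no cut vertex in $N(v)$. This is possible: if $G$ has a cut vertex, then an end-block has at least $\Delta+1$ vertices and its cut vertex has at most $\Delta-1$ neighbors in it, so we may take another vertex of the block that is not adjacent to the cut vertex. We apply Lemma~\ref{lem:ports} to the start $\{v\}$, for which $c=\Delta+1$, $B=N[v]$ and $U=V\sm B$. Since $G$ is regular and identifiable, every $w\in N(v)$ satisfies $|B\sm N[w]|=\deg_U(w)\ge1$. Choose $w$ minimizing this number, and call the minimum $r$.

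Suppose that $r=1$. In a regular identifiable graph, any two closed neighborhoods differ in at least two vertices, so Lemma~\ref{lem:ports}(b) applies. The only vertex of $R$ is not a cut vertex, so $W=\emptyset$ and $\rho=0$. Hence $d(V)\le2$, a contradiction.

Thus $r\ge2$. By Lemma~\ref{lem:ports}(a), no vertex of $B$ separates two twins in $U$, so $U$ is twin-free. Lemma~\ref{lem:ports}(b) now gives first $\rho\le1<r$, and then $d(V)\le r+1$. It follows that $r=\Delta-1$, which means that $N(v)$ is independent.

Take distinct $a,b\in N(v)$. The start $\{v,a,b\}$ has the anchored parts $\{v\}$, $\{a\}$, $\{b\}$ and the loose parts $N(v)\sm\{a,b\}$, $N_U(a)$ and $N_U(b)\sm N(a)$. Its cost is $3$, so $\Delta=3$. Its result $F'$ then has a cell $N(v)\sm\{a,b\}=\{x\}$. As $x$ is not a cut vertex, every component of $U'$ has a neighbor in $P'-x$. Lemma~\ref{lem:clean} gives $d(F')\le-1$. Hence $d(V)\le2$, a final contradiction.
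\end{proof}

We record the main consequences.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds with $c=3/2$, and with no smaller constant. Moreover, the following hold for every connected identifiable graph $G$ of order $n$ and maximum degree $\Delta\ge3$.
\begin{enumerate}
\item[(a)] If $\Delta$ divides $n$, then $\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n$.
\item[(b)] If $G$ has a leaf, then $\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n+\frac1\Delta$.
\item[(c)] If $\Delta=3$, and in particular if $G$ is cubic, then $\ID(G)\le\lceil2n/3\rceil$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\Delta\ge3$, Theorem~\ref{thm:main} gives (a)--(c) and an additive term smaller than $1$. For $\Delta=2$, Theorem~\ref{thm:cycles} shows that $c=3/2$ is both sufficient and necessary.
\end{proof}

\section{Conclusion}\label{sec:conclu}

We have proved Conjecture~\ref{conj} with the optimal absolute constant, together with its stronger form $\ID(G)\le\lceil n-n/\Delta\rceil$ for $\Delta\ge3$. The bound in Corollary~\ref{cor}(a) is attained by arbitrarily large graphs for every $\Delta\ge3$, and the bound in Corollary~\ref{cor}(b) is attained by stars.

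We have not determined which graphs exceed $\left(\frac{\Delta-1}{\Delta}\right)n$. For triangle-free graphs this is done in~\cite{CFHL}, whose additive term in that class remains sharper than ours. The path power $P_{2k}^{k-1}$ has maximum degree $2k-2$ and identification number $2k-1$~\cite{FGKNPV}, so an additive term of $2/\Delta$ is needed for every even $\Delta\ge4$. Does $2/\Delta$ suffice for all $\Delta\ge3$? By Theorem~\ref{thm:main}, it does when $\Delta=3$ or $\delta\le2$. The question raised in~\cite{CFHL}, whether for each $\Delta\ge3$ only finitely many connected graphs need a positive additive term, also remains open.

\end{document}
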